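\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\QGr}{\operatorname{\mathsf{QGr}}}
\newcommand{\Projnc}{\operatorname{Proj}_{nc}}
\newcommand{\la}{\lambda}

\title[Points and lines for homogenized quantum $\fsl(2,\CC)$]
{An Elementary Classification of the Point and Line Modules for Homogenized Quantum $\fsl(2,\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chirvasitu, Smith, and Wong classified the point modules and line modules for a graded algebra $S$ that homogenizes $U_q(\fsl_2)$. The line modules correspond to the secant lines to a pair of conics in $\PP^3$ or, equivalently, to the lines on a pencil of quadrics. We give a short proof of their classification directly from the defining relations, with no homological algebra and no machine computation. The same method produces their resolutions of fat points by line modules, without degeneration from the elliptic Sklyanin algebras.
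\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the main theorem of Chirvasitu, Smith, and Wong \cite{CSW}, which describes the points and lines in a non-commutative $\PP^3$ attached to $U_q(\fsl_2)$. Throughout, $q\in\CC^\times$, $q^4\ne1$, and $\kappa:=(q^{-1}-q)^{-1}$. Only in \S\ref{sec.U} do we require that $q$ is not a root of unity.

\subsection{The algebra $S$}
Let $S$ be the $\CC$-algebra with degree-one generators $E,F,K,K'$ and relations
\begin{equation}\label{relns}
\begin{aligned}
KE&=qEK, & KF&=q^{-1}FK, & KK'&=K'K,\\
K'E&=q^{-1}EK',\quad & K'F&=qFK',\quad & EF-FE&=\kappa(K'^2-K^2).
\end{aligned}
\end{equation}
We use $(E,F,K,K')$ as coordinates on $\PP^3=\PP(S_1^*)$. For a point $p$ or a line $\ell$ in $\PP^3$, put $M_p:=S/Sp^\perp$ and $M_\ell:=S/S\ell^\perp$, where $\perp$ denotes the space of linear forms vanishing there.

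A cyclic graded left module is a {\sf point module} if its Hilbert series is $(1-t)^{-1}$, and a {\sf line module} if its Hilbert series is $(1-t)^{-2}$. In \cite[\S2.2]{CSW} these modules are also required to be critical. Lemma \ref{lem.std} shows that this is automatic, and that every such module is isomorphic to a unique $M_p$ or $M_\ell$.

\subsection{The results}

\subsubsection{The main theorem: points and lines}
Let $g$ be the quadratic form $EF+\kappa^2(K^2+K'^2)$ on $\PP^3$. Define two smooth conics and a line by
$$
C:=\{K'=g=0\},\qquad C':=\{K=g=0\},\qquad L:=\{K=K'=0\}.
$$
The pencil spanned by $g$ and $KK'$ consists of $Q(0)=Q(\infty):=\{KK'=0\}$ and the quadrics
$$
Q(\la):=\{EF+\kappa^2(K-\la K')(K-\la^{-1}K')=0\},\qquad \la\in\CC^\times.
$$
The classification \cite[Thms.~4.2, 4.4, 4.5]{CSW} has two parts.
\begin{enumerate}
\item The point scheme of $S$ is the reduced scheme $C\cup C'\cup L\cup\{(0,0,1,\pm1)\}$, and its shift automorphism $\sigma$ is given by explicit formulas (Theorem \ref{thm.points}).
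\item $M_\ell$ is a line module if and only if $\ell$ lies on some $Q(\la)$, if and only if $\ell$ is a secant line to $C\cup C'$ (Theorem \ref{thm.lines}).
\end{enumerate}

\subsubsection{The idea of the proof}
A line that misses $L$ has equations $E=a$ and $F=b$, with $a,b$ linear in $K,K'$. On $M_\ell$, the relation for $EF-FE$ then imposes one quadratic equation in $K$ and $K'$, and $M_\ell$ is a line module exactly when this equation is trivial. The equation has only two coefficients. Up to non-zero constants, they are the values of $g$ at the points where $\ell$ meets the planes $K'=0$ and $K=0$. This is identity (\ref{key}). The lines that meet $L$ are handled by a weight argument.

\subsubsection{Incidence relations, Verma modules, and fat points}
The proof provides explicit bases for the line modules. We use them to recover the point-line exact sequences of \cite{CSW} and its dictionary between lines, quadrics, and fat points on one side and $U_q(\fsl_2)$-modules on the other. This includes the resolutions in \cite[Thm.~6.2]{CSW}.

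\subsection{Earlier work}

\subsubsection{The previous proofs}
The point and line modules for $S$ were first found by Chandler \cite{Chandler}. As reported in \cite{CSW}, he applied the method of Shelton and Vancliff \cite{ShV} and computed $45$ equations for the line scheme by machine.

The proof in \cite{CSW} replaces $S$ by a Zhang twist that is a central extension of a 3-dimensional Artin-Schelter regular algebra. It applies the theory of such extensions \cite{LBSvdB}, together with homological results from \cite{LS93}, and translates the answer back to $S$. The resolutions of fat points are obtained there by degenerating those of Smith and Staniszkis \cite{SSJ93}. None of these results is used below. The statements we prove are due to Chandler and to Chirvasitu, Smith, and Wong; the contribution of this note is the proof.

\subsubsection{Where the ingredients come from}
Our use of leading monomials is standard in the theory of algebras of solvable type \cite{KRW}. The criterion in Lemma \ref{lem.rank2} is due to Levasseur and Smith \cite[Prop.~2.8]{LS93}, whose argument uses Auslander regularity and the Cohen-Macaulay property; see \cite[\S3]{MUW} for a recent account. For $S$, counting monomials replaces these hypotheses. Computing a point scheme by multilinearizing the relations is the method of Artin, Tate, and Van den Bergh \cite{ATV1}.

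Linear modules over homogenized enveloping algebras were described by Le Bruyn and Smith \cite{LBS93} and by Le Bruyn and Van den Bergh \cite{LBVdB}. The affine part of a general line module for $S$ is free of rank one over the Cartan part of $U_q(\fsl_2)$. Lentner and Vocke \cite[\S4]{LV} construct modules of this kind by induction from coideal subalgebras and determine their quotients. Theorem \ref{thm.fat} for $s\in\CC^\times$ is a graded counterpart of their calculation.

\subsection{Plan of the paper}
In \S\ref{sec.prelim} we prove three lemmas about monomials. The main theorem is proved in \S\ref{ssec.points} and \S\ref{ssec.lines}. The rest consists of applications: point-line incidences in \S\ref{ssec.inc}, and $U_q(\fsl_2)$-modules in \S\ref{sec.U}.

\section{Preliminaries}\label{sec.prelim}

\subsection{A monomial basis for $S$}
Let $R:=\CC[K,K']$, and let $\tau$ be the automorphism of $R$ with $\tau(K)=qK$ and $\tau(K')=q^{-1}K'$. Put
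$$
h:=\kappa(K'^2-K^2),\qquad z_\la:=K-\la K'.
$$
The relations involving $E$ and $F$ say that
\begin{equation}\label{relns2}
Er=\tau^{-1}(r)E,\qquad Fr=\tau(r)F\quad(r\in R),\qquad EF-FE=h.
\end{equation}
The phrase ``by symmetry'' will refer to the automorphism $E\leftrightarrow F$, $K\leftrightarrow K'$ of $S$.

A {\sf monomial} is a product $K^{n_3}K'^{\,n_4}F^{n_2}E^{n_1}$. We order monomials lexicographically by their exponents $(n_1,n_2,n_3,n_4)$, so that $E>F>K>K'$.

\begin{lemma}\label{lem.pbw}
The monomials are a basis for $S$. When two non-zero elements are multiplied, the exponents of their leading monomials add. In particular, $S$ is a domain with Hilbert series $(1-t)^{-4}$.
\end{lemma}

\begin{proof}
Extend $\tau$ to the skew polynomial ring $B:=R[F;\tau]$ by $\tau(F)=F$. There is a $\tau^{-1}$-derivation $\delta$ of $B$ with $\delta(R)=0$ and $\delta(F)=h$, because the rule $\delta(xy)=\delta(x)y+\tau^{-1}(x)\delta(y)$ sends both $Fr$ and $\tau(r)F$ to $hr$. By (\ref{relns2}), $S$ is the Ore extension $B[E;\tau^{-1},\delta]$, so the monomials are a basis. Sorting a word in the generators multiplies it by a power of $q$ and adds terms containing fewer $E$'s. This proves the second assertion.
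\end{proof}

\subsection{Linear modules}
Let $W\subseteq S_1$ be a subspace of codimension $d\ge1$. Exactly $4-d$ of the generators occur as leading monomials of elements of $W$. We call the other $d$ generators, and the monomials in them, {\sf standard}. The span $T$ of the standard monomials has Hilbert series $(1-t)^{-d}$. We always write $m$ for the image of $1$ in $S/SW$.

\begin{lemma}\label{lem.std}
Let $M=S/SW$.
\begin{enumerate}
\item $M=Tm$. Hence $H_M(t)\le(1-t)^{-d}$ coefficientwise, with equality if and only if $T\cap SW=0$.
\item If equality holds, then $xv\neq0$ for all non-zero $x\in T$ and all non-zero $v\in M$.
\item Every cyclic graded module with Hilbert series $(1-t)^{-d}$ is isomorphic to $S/SW$ for a unique $W$. It is critical, i.e., its proper graded quotients have GK-dimension less than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem.pbw}, a non-standard monomial is the leading monomial of an element of $SW$. By induction, every monomial is congruent modulo $SW$ to a combination of standard monomials no larger than itself.

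(2) Write $v=ym$ with $y\in T$. The leading monomial of $xy$ is standard, and it is unaffected when the smaller terms are rewritten as in (1). So $xy$ is congruent to a non-zero element of $T$.

(3) Let $N$ be such a module. We must take $W$ to be the annihilator of $N_0$ in $S_1$, which has codimension $d$. The surjection $S/SW\to N$ is bijective by (1). If $0\ne v\in N_i$, then (2) gives $H_{N/Sv}(t)\le(1-t^i)(1-t)^{-d}$, so $N/Sv$ has GK-dimension less than $d$.
\end{proof}

\begin{lemma}\label{lem.rank2}
Let $X,Y$ be a basis for $\ell^\perp$. If $X'Y=Y'X$ for some non-zero $X',Y'\in S_1$, then $M_\ell$ is a line module.
\end{lemma}

\begin{proof}
Since $S$ is a domain and $SX\cap SY\supseteq SX'Y$, the Hilbert series of $M_\ell$ is at least $(1-2t+t^2)(1-t)^{-4}=(1-t)^{-2}$. Lemma \ref{lem.std}(1) gives the opposite inequality.
\end{proof}

\section{The points and lines in $\Projnc(S)$}

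\subsection{The point modules}\label{ssec.points}
Let $\Gamma\subseteq\PP^3\times\PP^3$ be the subscheme of pairs $(\tilde p,p)$ cut out by the relations (\ref{relns}), with each product $xy$ read as $x(\tilde p)y(p)$. The formula $xe_i=x(p_i)e_{i+1}$, $x\in S_1$, identifies point modules with sequences $(p_0,p_1,\ldots)$ such that $(p_{i+1},p_i)\in\Gamma$ for all $i$. The same is true for families \cite[Prop.~3.9]{ATV1}, and the {\sf point scheme} is the scheme of such sequences. As in \cite{CSW}, $\sigma$ is defined by $(M_p)_{\ge1}(1)\cong M_{\sigma^{-1}p}$; that is, $p_1=\sigma^{-1}p_0$.

\begin{theorem}\label{thm.points}
The point scheme of $S$ is the reduced scheme $\cP:=C\cup C'\cup L\cup\{(0,0,1,\pm1)\}$. The automorphism $\sigma$ fixes $(0,0,1,\pm1)$ and every point of $L$, and
$$
\sigma(\xi_1,\xi_2,\xi_3,0)=(q\xi_1,q^{-1}\xi_2,\xi_3,0)\ \text{ on } C,\qquad
\sigma(\xi_1,\xi_2,0,\xi_4)=(q^{-1}\xi_1,q\xi_2,0,\xi_4)\ \text{ on } C'.
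$$
\end{theorem}

\begin{proof}
We compute the scheme $\Gamma$ over the standard affine charts for $p$. By symmetry, two charts suffice.

Let $p=(1,F,K,K')$. The relations for $KE$, $K'E$, and $EF-FE$ say that
$$
\tilde p=\big(1,\;F+\kappa(qK^2-q^{-1}K'^2),\;qK,\;q^{-1}K'\big).
$$
The other three relations then generate the ideal
$$
\big(KK',\;K(F+\kappa^2K^2),\;K'(F+\kappa^2K'^2)\big)=(KK',\,Kg,\,K'g).
$$
The functions $K,K',g$ are coordinates on this chart, so this is the radical ideal of the three coordinate axes. Those axes are $L$, $C$, and $C'$.

Let $p=(E,F,1,K')$. The relations in the first row of (\ref{relns}) say that
$$
\tilde p=(q^{-1}E,\;qF,\;1,\;K').
$$
The other three become $K'E=K'F=0$ and $EF=\kappa^2(K'^2-1)$. These imply $K'(K'^2-1)=0$, so the scheme they define is the disjoint union of its fibers over $K'=0,1,-1$. The fibers are the affine part of $C$ and the reduced points $(0,0,1,\pm1)$.

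Thus the second projection is an isomorphism $\Gamma\to\cP$. So is the first, because the anti-automorphism of $S$ that swaps $E,F$ and fixes $K,K'$ exchanges the two factors and preserves $\cP$. Hence $\Gamma$ is the graph of an automorphism of $\cP$, and $(p_0,p_1,\ldots)\mapsto p_0$ identifies the point scheme with $\cP$. The formulas for $\tilde p=\sigma^{-1}p$ give those for $\sigma$.
\end{proof}

\subsection{The line modules}\label{ssec.lines}

\begin{theorem}\label{thm.lines}
The following conditions on a line $\ell\subseteq\PP^3$ are equivalent:
\begin{enumerate}
\item[(a)] $M_\ell$ is a line module;
\item[(b)] $\ell\subseteq Q(\la)$ for some $\la\in\PP^1$;
\item[(c)] $\ell$ is a secant line to $C\cup C'$, i.e., the scheme $\ell\cap(C\cup C')$ has length two.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (b) says that the binary quadratic forms $g|_\ell$ and $KK'|_\ell$ are linearly dependent. The ideal of $C\cup C'$ is $(K',g)\cap(K,g)=(KK',g)$, and $C\cup C'$ contains no line. So the two forms are not both zero, and the length in (c) is the degree of their greatest common divisor. Hence (b) and (c) are equivalent. We now compare (a) and (b).

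{\bf Case 1.} Suppose $\ell\cap L=\varnothing$. Then $\ell^\perp$ has a basis $E-a$, $F-b$, where $a=a_1K+a_2K'$ and $b=b_1K+b_2K'$. In particular, $T=R$. By (\ref{relns2}),
\begin{equation}\label{key}
\begin{aligned}
\big(E-\tau(a)\big)(F-b)-\big(F-\tau^{-1}(b)\big)(E-a)
&=h+\tau(a)b-\tau^{-1}(b)a\\
&=\kappa^{-1}\big((a_2b_2+\kappa^2)K'^2-(a_1b_1+\kappa^2)K^2\big).
\end{aligned}
\end{equation}
This element lies in $T\cap S\ell^\perp$. If (a) holds, it is zero by Lemma \ref{lem.std}(1). If it is zero, (a) holds by Lemma \ref{lem.rank2}. Thus (a) is equivalent to $a_1b_1+\kappa^2=a_2b_2+\kappa^2=0$. So is (b), because $K,K'$ are coordinates on $\ell$ and
$$
g|_\ell\equiv(a_1b_1+\kappa^2)K^2+(a_2b_2+\kappa^2)K'^2\pmod{KK'}.
$$

{\bf Case 2.} Suppose $\ell\subseteq\{KK'=0\}$, so that (b) holds. Then $\ell^\perp$ has a basis $X,Y$ with $X\in\{K,K'\}$. Since $XY\in S_1X$, (a) holds by Lemma \ref{lem.rank2}.

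{\bf Case 3.} Suppose $\ell$ meets $L$ and $\ell\not\subseteq\{KK'=0\}$. Then $\ell^\perp$ has a basis $z_\la$, $\alpha E+\beta F+\gamma K'$, with $\la\in\CC^\times$ and $(\alpha,\beta)\ne(0,0)$. Since $K=\la K'$ on $\ell$, (b) says that $EF|_\ell$ is a scalar multiple of $K'^2|_\ell$. A non-zero multiple would make all four coordinates proportional on $\ell$, which is impossible. So (b) says that $E$ or $F$ belongs to $\ell^\perp$.

In $S$ we have
\begin{equation}\label{weights}
z_{q^2\la}E=qEz_\la,\qquad z_{q^{-2}\la}F=q^{-1}Fz_\la,\qquad z_\la K'=K'z_\la,
\end{equation}
so (b) implies (a) by Lemma \ref{lem.rank2}.

Conversely, assume (a). The smallest generator $K'$ is not in $\ell^\perp$, so it is standard, and it acts injectively on $M_\ell$ by Lemma \ref{lem.std}(2). By (\ref{weights}), the elements $Em$, $Fm$, $K'm$ are killed by $z_{q^2\la}$, $z_{q^{-2}\la}$, $z_\la$, respectively. Therefore
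$$
0=z_\la z_{q^{-2}\la}(\alpha E+\beta F+\gamma K')m=\alpha\la^2(q^2-1)(q^2-q^{-2})K'^2Em.
$$
Hence $\alpha Em=0$. Using $z_\la z_{q^2\la}$ instead gives $\beta Fm=0$. Thus $E$ or $F$ belongs to $\ell^\perp$.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
The hypothesis $q^2\ne-1$ cannot be dropped. If $q^2=-1$, then (\ref{weights}) and Lemma \ref{lem.rank2} show that $\{z_\la=E+F=0\}$ gives a line module, although it is not a secant line.
\end{remark}

\subsubsection{Labels for the line modules}
By Cases 1 and 3, the secant lines not contained in $\{KK'=0\}$ are the following lines $\ell(\la,s)$, where $\la\in\CC^\times$ and $s\in\PP^1$:
\begin{equation}\label{labels}
\begin{gathered}
\ell(\la,s):=\{E=\kappa s\,z_{1/\la},\ F=-\kappa s^{-1}z_\la\}\qquad(s\in\CC^\times),\\
\ell(\la,0):=\{E=z_\la=0\},\qquad \ell(\la,\infty):=\{F=z_{1/\la}=0\}.
\end{gathered}
\end{equation}
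For fixed $\la$ they form a ruling on $Q(\la)$. We write $M_{\la,s}:=M_{\ell(\la,s)}$. Its standard generators are $K,K'$ if $s\in\CC^\times$, are $F,K'$ if $s=0$, and are $E,K'$ if $s=\infty$. In each case $KK'm\neq0$.

Parametrize $C$ and $C'$ by $c(u):=(\kappa u,-\kappa/u,1,0)$ and $c'(u):=(\kappa u,-\kappa/u,0,1)$, $u\in\PP^1$. Then $\sigma c(u)=c(qu)$ and $\sigma c'(u)=c'(u/q)$. For $s\in\CC^\times$, the line $\ell(\la,s)$ joins $c(s)$ to $c'(-s/\la)$.

\subsection{Points lying on lines}\label{ssec.inc}
The next result is \cite[Props.~4.8, 4.9]{CSW}.

\begin{proposition}
Let $\ell$ be a secant line that meets $C\cup C'$ at $p$ and $p'$, possibly equal.
\begin{enumerate}
\item If $p''\in\ell\cap L$, the kernel of $M_\ell\to M_{p''}$ is $M_{\ell'}(-1)$ for a secant line $\ell'$ that meets $C\cup C'$ at $\sigma^{-1}p$ and $\sigma^{-1}p'$.
\item The kernel of $M_\ell\to M_p$ is $M_{\ell'}(-1)$ for a secant line $\ell'$ that meets $C\cup C'$ at $\sigma p$ and $\sigma^{-1}p'$.
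\end{enumerate}
\end{proposition}

\begin{proof}
Each kernel is cyclic with Hilbert series $t(1-t)^{-2}$, so it is some $M_{\ell'}(-1)$. We need only find the linear forms that kill its generator. If $\ell=L$, then $M_\ell=S/(K,K')$, so $\ell'=L$, and $\sigma$ fixes $p$ and $p'$. Assume $\ell\ne L$.

The map $\rho:=\operatorname{diag}(q,q^{-1},1,1)$ agrees with $\sigma$ on $C$ and with $\sigma^{-1}$ on $C'$. By (\ref{relns}), $(\rho\ell)^\perp$ kills $K'm$ and $(\rho^{-1}\ell)^\perp$ kills $Km$.

(1) By symmetry, assume $K\notin\ell^\perp$. Then $Km$ generates the kernel, so $\ell'=\rho^{-1}\ell$. Since $\ell\cap\{K=0\}\subseteq L$, both $p$ and $p'$ lie on $C$, and (1) follows.

(2) If $p\in L$, this is (1). By symmetry, we may therefore assume $p=c(s)$ with $s\in\CC^\times$. If $K'\notin\ell^\perp$, then $\ell$ misses $L$, $p'\in C'$, and $K'm$ generates the kernel. So $\ell'=\rho\ell$, as required.

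If $K'\in\ell^\perp$, put
$$
X=E-\kappa sK,\qquad Y=sF+\kappa K,\qquad X'=E-q\kappa sK,\qquad Y'=sF+q^{-1}\kappa K.
$$
Then $\ell=\{K'=\alpha X+\beta Y=0\}$ for some $\alpha,\beta$, and $Xm,Ym$ generate the kernel. Since $X'Y-Y'X=\kappa sK'^2$ kills $m$, the form $\alpha X'+\beta Y'$ kills $Xm$ and $Ym$. Hence $\ell'=\{K'=\alpha X'+\beta Y'=0\}$. At $c(u)$,
$$
\alpha X+\beta Y=\kappa(u-s)\Big(\alpha+\frac{\beta}{u}\Big),\qquad
\alpha X'+\beta Y'=\kappa(u-qs)\Big(\alpha+\frac{\beta}{qu}\Big).
$$
So $p'=c(-\beta/\alpha)$, and $\ell'$ meets $C$ at $\sigma p$ and $\sigma^{-1}p'$.
\end{proof}

\section{Consequences for $U_q(\fsl_2)$-modules}\label{sec.U}

From now on $q$ is not a root of unity.

\subsection{Passing from $S$ to $U_q(\fsl_2)$}
The algebra $U:=U_q(\fsl_2)$ is generated by $e,f,k^{\pm1}$, subject to $ke=q^2ek$, $kf=q^{-2}fk$, and $ef-fe=\kappa(k^{-1}-k)$. Its finite dimensional simple modules are the modules $L(n,\pm)$, $n\geq0$ \cite[Thm.~2.6]{J96}. The module $V=L(n,\pm)$ has dimension $n+1$, and the eigenvalues of $k$ on it are $\pm q^{n-2i}$, $0\le i\le n$. The spaces $V/fV$ and $V/eV$ have dimension one, and $k$ acts on them by $\pm q^n$ and $\pm q^{-n}$, respectively.

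The element $KK'$ is central in $S$. Let $\widehat S:=S[(KK')^{-1}]$. As in \cite{CSW}, put
$$
e=q^{-1/2}EK^{-1},\qquad f=q^{-1/2}FK'^{-1},\qquad k=KK'^{-1}.
$$
Then $ef=EF(KK')^{-1}$ and $fe=FE(KK')^{-1}$, and the relations of $U$ follow from (\ref{relns}). The products $k^lf^je^i$ span $U$, and by Lemma \ref{lem.pbw} they are a basis for $\widehat S_0$. So $\widehat S_0=U$.

Since $K$ is a unit of degree one, every graded $\widehat S$-module $N$ equals $\widehat S\otimes_UN_0$. The functor $j^*M:=M[(KK')^{-1}]_0$ is exact. It factors through $\QGr(S)$, the category of graded $S$-modules modulo sums of finite dimensional ones.

\subsection{Verma modules and quadrics}
For $\la\in\CC^\times$, let $r_\la:=\kappa^2\tau(z_{1/\la})z_\la$ and
\begin{equation}\label{Omega}
\Omega(\la):=FE+r_\la=EF+\tau^{-1}(r_\la).
\end{equation}
These two expressions and (\ref{relns2}) show that $\Omega(\la)$ is central. Expanding gives
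\begin{equation}\label{Omega2}
\Omega(\la)=FE+\kappa^2(qK^2+q^{-1}K'^2)-\kappa^2(q\la+q^{-1}\la^{-1})KK',
\end{equation}
so $\Omega(\la)(KK')^{-1}$ differs from the Casimir element of $U$ by a scalar. The next result is \cite[Props.~5.1, 5.3]{CSW}.

\begin{proposition}
Let $\mu\in\CC^\times$.
\begin{enumerate}
\item $j^*M_{\mu,0}$ is the Verma module $M(\mu):=U/(Ue+U(k-\mu))$.
\item The line modules killed by $\Omega(\mu)$ are the $M_{\la,s}$ with $\la\in\{\mu,q^{-2}\mu^{-1}\}$ and $s\in\PP^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The degree-zero part of $\widehat SE+\widehat Sz_\mu$ is $Ue+U(k-\mu)$.

(2) By (\ref{labels}) and (\ref{Omega}), $\Omega(\la)$ kills $m\in M_{\la,s}$. For example, $FEm=\kappa s\,\tau(z_{1/\la})Fm=-r_\la m$ when $s\in\CC^\times$. Since $KK'm\ne0$, (\ref{Omega2}) shows that $\Omega(\mu)$ kills $M_{\la,s}$ exactly when $q\la+q^{-1}\la^{-1}=q\mu+q^{-1}\mu^{-1}$. This is the stated condition.

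By symmetry, it remains to exclude the lines in $\{K'=0\}$. If $\Omega(\mu)$ killed $M_\ell$ for such a line, then $FE+q\kappa^2K^2$ would be a product of two linear forms in $S/(K')$. This ring is a domain by Lemma \ref{lem.pbw}. It is $\ZZ$-graded by giving $E,F,K$ the weights $1,-1,0$, so both factors would be homogeneous for this grading. But $FE+q\kappa^2K^2$ is not a multiple of $FE$, of $K^2$, or of $EF=FE-\kappa K^2$.
\end{proof}

\subsection{Fat points and finite dimensional simple modules}
Define
$$
F(n,\pm):=\big(\widehat S\otimes_UL(n,\pm)\big)_{\ge0}.
$$
This is the module $V(n,\pm)\otimes\CC[z]$ of \cite[\S5.3]{CSW}, because $V(n,\pm)\otimes\CC[z^{\pm1}]$ is a graded $\widehat S$-module with degree-zero part $L(n,\pm)$. It is generated in degree zero, its Hilbert series is $(n+1)(1-t)^{-1}$, and $j^*F(n,\pm)=L(n,\pm)$. A non-zero graded submodule $N$ has $j^*N=L(n,\pm)$, so it contains $(KK')^iF(n,\pm)_0=F(n,\pm)_{2i}$ for some $i$. Thus $F(n,\pm)$ is critical; it is a {\sf fat point module} when $n\ge1$.

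\begin{theorem}\label{thm.fat}
Let $n\ge0$. For each $s\in\PP^1$ there is an exact sequence
$$
0\to M_{\pm q^{-n-2},\,q^{-n-1}s}(-n-1)\to M_{\pm q^n,\,s}\to F(n,\pm)\to0
$$
in $\QGr(S)$. The modules $M_{\pm q^n,s}$ are the only line modules that map onto $F(n,\pm)$ in $\QGr(S)$.
\end{theorem}

\begin{proof}
Put $\la=\pm q^n$, $\la'=\pm q^{-n-2}$, $s'=q^{-n-1}s$, and $w_i=K-q^{-2i}\la K'$. Then
$$
\tau(w_i)=qw_{i+1},\qquad w_{-1}=z_{1/\la'},\qquad w_0=z_\la,\qquad w_n=z_{1/\la},\qquad w_{n+1}=z_{\la'}.
$$
We first find a non-zero $v\in M_{\la,s}$ of degree $n+1$ that is killed by $\ell(\la',s')^\perp$. If $s\in\CC^\times$, let $P=w_0w_1\cdots w_n$ and $v=Pm$. Then
$$
Ev=\kappa s\,\tau^{-1}(P)w_nm=\kappa s'w_{-1}v,\qquad
Fv=-\kappa s^{-1}\tau(P)w_0m=-\kappa s'^{-1}w_{n+1}v.
$$
If $s=0$, let $v=F^{n+1}m$. Then $w_iF^im=0$ for all $i\geq0$, so $w_{n+1}v=0$, and
$$
Ev=\sum_{i=0}^nF^{n-i}hF^im=\kappa\sum_{i=0}^n(q^{2i}-q^{2n-2i})F^nK'^2m=0.
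$$
If $s=\infty$, then $v=E^{n+1}m$ works by symmetry.

By Lemma \ref{lem.std}(2), the resulting map $M_{\la',s'}(-n-1)\to M_{\la,s}$ is injective with image $Tv$. Let $N$ be its cokernel. As a graded $R$-module, $N$ is
$$
R/(w_0\cdots w_n),\qquad \bigoplus_{i=0}^n\big(R/(w_i)\big)(-i),\qquad\text{or}\qquad\bigoplus_{i=0}^n\big(R/(w_{n-i})\big)(-i)
$$
in the three cases. The $w_i$ are pairwise non-proportional, so each of these agrees with $\bigoplus_{i=0}^nR/(w_i)$ in degrees $\ge n$. Hence $N\to N[(KK')^{-1}]$ is bijective in degrees $\ge n$, and $j^*N$ is an $(n+1)$-dimensional module on which $k$ has the eigenvalue $\pm q^n$. A composition factor with this eigenvalue is $L(n',\pm)$ for some $n'\ge n$, so $j^*N\cong L(n,\pm)$. Therefore $N_{\ge n}\cong F(n,\pm)_{\ge n}$, which gives the exact sequence.

Now suppose a line module $M$ maps onto $F(n,\pm)$ in $\QGr(S)$. Then $j^*M$ maps onto $V=L(n,\pm)$. In particular $KK'M\ne0$, so $M=M_{\mu,s}$ for some $\mu$ and $s$. If $s\ne\infty$, then $M=Rm+FM$ and $z_\mu m\in\CC Fm$, so $z_\mu M\subseteq FM$. Thus $k-\mu$ kills $V/fV$, and $\mu=\pm q^n$. If $s=\infty$, the symmetric argument shows that $k-\mu^{-1}$ kills $V/eV$, and again $\mu=\pm q^n$.
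\end{proof}

\begin{remark}
For $s\in\CC^\times$, the line $\ell(\la',s')$ is obtained by applying $\sigma^{-n-1}$ to both points where $\ell(\la,s)$ meets $C\cup C'$. This is the description used in \cite[Thm.~6.2, Prop.~6.4]{CSW}. For $s=0$, the functor $j^*$ turns the sequence into the familiar resolution $0\to M(\pm q^{-n-2})\to M(\pm q^n)\to L(n,\pm)\to0$.
\end{remark}

\end{document}
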